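\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsthm, amsmath, amsfonts, cite, enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that vertex-minor-closed classes\\ are $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Davies's theorem that the graphs excluding a fixed vertex-minor form a $\chi$-bounded class. The same argument proves his conjecture that such classes are linearly 2-controlled.
\end{abstract}

\section{Introduction}

Write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. A class of graphs is \emph{$\chi$-bounded} if there is a function $f$ such that $\chi(G)\le f(\omega(G))$ for each of its members $G$. We give a new proof of the following theorem, which settled a conjecture of Geelen (see~\cite{DK}). Vertex-minors are defined in Section~2.

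\begin{theorem}[Davies~\cite{Davies}]\label{main}
If a class of graphs is closed under vertex-minors and is not the class of all graphs, then it is $\chi$-bounded.
\end{theorem}

Before Davies's work, the theorem was known for circle graphs by Gy\'arf\'as~\cite{Gyarfas}, for graphs of bounded rank-width by Dvo\v{r}\'ak and Kr\'al'~\cite{DK}, and for graphs excluding a wheel by Choi, Kwon, Oum and Wollan~\cite{CKOW}.

Davies's proof proceeds by localising the chromatic number. Let $\chi^{(\rho)}(G)$ be the largest chromatic number of a subgraph induced by a ball of radius $\rho$ in $G$. A class is \emph{$\rho$-controlled} if $\chi$ is bounded on it by a function of $\chi^{(\rho)}$, and \emph{linearly $\rho$-controlled} if a linear function will do. Davies first establishes linear 9-control, through a detailed study of induced tree-like subgraphs that builds on~\cite{ESS}. He passes to 2-control by a theorem of Chudnovsky, Scott and Seymour~\cite{CSS}, and then to $\chi$-boundedness by an argument with multicovers that uses a theorem of Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS}.

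Recently Hickingbotham, Illingworth, Micek and Walczak~\cite[Section~8]{HIMW} derived Theorem~\ref{main} again, as an application of their work on graphs excluding an induced or fat minor. They show that the classes in question have bounded Assouad--Nagata dimension, which gives $\rho$-control for some $\rho$. Walczak~\cite{Walczak} presents a proof that excluding the induced subdivisions of a fixed graph already suffices for $\rho$-control. These substantial theorems replace the first of Davies's three stages, after which the balls must still be coloured.

Our proof does not go through control, and the only result it quotes is Ramsey's theorem. We take nested breadth-first levellings, greedily select an array of vertices from them, and make the array homogeneous. The familiar difficulty is that vertices selected from one levelling may have arbitrary neighbours in the connected sets supplied by later levellings. We make no attempt to restrict these edges. If they distinguish the selected vertices from each other, then a little linear algebra shows that they already produce every small graph as a vertex-minor (Lemma~\ref{distinct}). If they do not, then they cancel modulo~2.

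A change to the greedy selection also gives the following strengthening of linear 9-control. It was conjectured in~\cite{Davies}, and we know of no earlier proof.

\begin{theorem}\label{control}
If a class of graphs is closed under vertex-minors and is not the class of all graphs, then it is linearly 2-controlled.
\end{theorem}

As explained in~\cite{Davies}, circle graphs show that the radius cannot be lowered to~1. On the other hand, our $\chi$-bounding function grows quickly, and we do not address the question of Kim, Kwon, Oum and Sivaraman~\cite{KKOS} of whether a polynomial suffices.

Several ingredients have earlier sources. Levelling is a standard method, used for circle graphs in~\cite{Gyarfas}. Nested levellings occur in~\cite[Lemma~7.1]{Davies} and in~\cite{HIMW}, and our arrays are loose relatives of Davies's frames and of the multicovers of~\cite{CSSS}. Davies also removes a path by locally complementing from one end~\cite[Lemma~6.2]{Davies}, and cancels uniform unwanted edges by pivoting~\cite[Lemmas~2.2 and~9.3]{Davies}; Lemmas~\ref{path} and~\ref{cancel} are versions of these two ideas. Obtaining all graphs on a set from a basis of edge changes over $\mathbb{F}_2$ is an idea used by Cautr\`es, Claudet, Mhalla, Perdrix, Savin and Thomass\'e~\cite{CCMPST} to construct vertex-minor universal graphs. What we add is Lemma~\ref{distinct} and the dichotomy that it makes possible.

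\section{Preliminaries}

Graphs are finite and simple, classes are closed under isomorphism, and $[n]=\{1,\dots,n\}$. For a vertex $v$ and a set $Y$ of vertices of a graph $G$, we write $N(v)$ for the set of neighbours of $v$, and abbreviate $N(v)\cap Y$ to $N_Y(v)$ and $\chi(G[Y])$ to $\chi(Y)$. We call $Y$ \emph{connected} if it is non-empty and the induced subgraph $G[Y]$ is connected, and \emph{stable} if $G[Y]$ has no edges. Two sets are \emph{anti-complete} if they are disjoint and no edge joins them.

The subsets of a finite set form a vector space over $\mathbb{F}_2$, and $+$ between sets always means symmetric difference. For a set $S$, let $K(S)$ be the set of its 2-element subsets. For $F\subseteq K(V(G))$, let $G+F$ be the graph on $V(G)$ with edge set $E(G)+F$.

In this notation, \emph{local complementation} at $v$ turns $G$ into $G*v=G+K(N(v))$. The \emph{vertex-minors} of $G$ are the graphs reachable from $G$ by local complementations and vertex deletions. We call $G$ \emph{$n$-universal} if every graph on $n$ vertices is isomorphic to a vertex-minor of $G$. A class as in Theorems~\ref{main} and~\ref{control} omits some graph on $n\ge 2$ vertices, and then none of its members is $n$-universal.

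We shall build vertex-minors by removing induced paths, using the following computation.

\begin{lemma}\label{path}
Let $P=p_1\dots p_t$ be an induced path of a graph $G$, let $Z=V(G)-V(P)$, and let $S_i=N_Z(p_1)+\dots+N_Z(p_i)$ for $i\in[t]$. Then $G[Z]+K(S_1)+\dots+K(S_t)$ is a vertex-minor of $G$.
\end{lemma}

\begin{proof}
Let $G'=(G*p_1)-p_1$. Then $G'[Z]=G[Z]+K(S_1)$, which settles the case $t=1$. If $t\ge 2$, then $p_2\dots p_t$ is an induced path of $G'$. The neighbourhood of $p_2$ in $Z$ has become $S_2$, and those of $p_3,\dots,p_t$ are unchanged. The result follows by induction on $t$.
\end{proof}

In the next special case, the common neighbours of the two ends are left undisturbed.

\begin{lemma}\label{cancel}
Let $P$ be an induced path of a graph $G$ with ends $u,v$ and at least three vertices, and let $Z=V(G)-V(P)$. If no internal vertex of $P$ has a neighbour in $Z$, then $G[Z]+K(N_Z(u)+N_Z(v))$ is a vertex-minor of $G$.
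\end{lemma}

\begin{proof}
Locally complementing at an internal vertex of $P$ and deleting it shortens $P$ and changes nothing else. So we may assume that $P$ has exactly three vertices. Now apply Lemma~\ref{path}, noting that $S_1=S_2$ and $S_3=N_Z(u)+N_Z(v)$.
\end{proof}

Section~3 finds arrays in graphs of large chromatic number, and Section~4 finds vertex-minors in arrays. We combine the two to prove Theorem~\ref{main} in Section~5 and Theorem~\ref{control} in Section~6.

\section{Large homogeneous arrays}

This section makes no use of vertex-minors. An \emph{$r$-array} in a graph consists of pairwise anti-complete connected sets $A_1,\dots,A_r$, together with distinct vertices $x_j$ and $b_{i,j}$ $(i,j\in[r])$ outside these sets, such that for all $i,j\in[r]$:
\begin{enumerate}[label=(A\arabic*), leftmargin=*]
\item $x_j$ has no neighbour in $A_1\cup\dots\cup A_r$,
\item $b_{i,j}$ has a neighbour in $A_i$ and none in $A_1\cup\dots\cup A_{i-1}$, and
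\item $b_{i,j}$ is adjacent to $x_j$ and to none of $x_{j+1},\dots,x_r$.
\end{enumerate}
We call $\{b_{i,1},\dots,b_{i,r}\}$ \emph{row $i$}, and $\{b_{1,j},\dots,b_{r,j}\}$ \emph{column $j$}.

\begin{lemma}\label{find}
Let $R,\tau$ be positive integers, and let $G$ be a graph with $\chi(N(v))\le\tau$ for every vertex $v$. If $\chi(G)>2^RR^2\tau$, then $G$ contains an $R$-array.
\end{lemma}

\begin{proof}
Let $C_0=V(G)$. For $i=1,\dots,R$ in turn, we find disjoint sets $A_i,B_i,C_i\subseteq C_{i-1}$ with $\chi(C_i)>2^{R-i}R^2\tau$. Choose a vertex in a component of $G[C_{i-1}]$ of largest chromatic number, and let $L_t$ be the set of vertices at distance exactly $t$ from it in $G[C_{i-1}]$. Distinct levels whose indices have the same parity are anti-complete, so for some $t$ we have
\[
\chi(L_t)\ge \tfrac12\chi(C_{i-1})>2^{R-i}R^2\tau\ge\tau .
\]
Since $\chi(L_0),\chi(L_1)\le\tau$, it follows that $t\ge2$. Put
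\[
A_i=L_0\cup\dots\cup L_{t-2},\qquad B_i=L_{t-1},\qquad C_i=L_t.
\]
Then $A_i$ is connected, each vertex of $B_i$ has a neighbour in $A_i$, and each vertex of $C_i$ has a neighbour in $B_i$. Moreover $A_i$ is anti-complete to $C_i$, which contains $C_R$ and all $A_k,B_k$ with $k>i$. The sets $A_1,B_1,\dots,A_R,B_R,C_R$ are pairwise disjoint.

Now for $j=1,\dots,R$ in turn, choose $x_j\in C_R$ with no neighbour in columns $1,\dots,j-1$, and then choose a neighbour $b_{i,j}\in B_i$ of $x_j$ for each $i\in[R]$. There is a choice for $x_j$ because the earlier columns contain fewer than $R^2$ vertices, so the union of their neighbourhoods has chromatic number at most $R^2\tau<\chi(C_R)$. Conditions (A1)--(A3) hold by construction, and (A3) ensures that no vertex is chosen twice.
\end{proof}

Given an array and indices $i<k$ and $j<\ell$, the \emph{type} of $(i,k;j,\ell)$ records
\begin{itemize}
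\item which pairs of positions in $(b_{i,j},\,b_{i,\ell},\,b_{k,j},\,b_{k,\ell},\,x_j)$ hold adjacent vertices, and
\item whether $b_{i,j}$ and $b_{i,\ell}$ have the same set of neighbours in $A_k$.
\end{itemize}
There are at most $2^{11}$ types. The array is \emph{homogeneous} if all such quadruples have the same type. From an $R$-array and $r$-element sets $I,J\subseteq[R]$ we obtain an $r$-array, called a \emph{subarray}, by keeping $A_i$, $x_j$ and $b_{i,j}$ for $i\in I$ and $j\in J$, and renumbering in order. The next lemma is the usual product Ramsey argument.

\begin{lemma}\label{ramsey}
For every integer $r\ge2$ there is an integer $R$ such that every $R$-array has a homogeneous $r$-array as a subarray.
\end{lemma}

\begin{proof}
By Ramsey's theorem~\cite{Ramsey}, there is an $m$ such that every colouring of $K([m])$ with $2^{11}$ colours is constant on $K(J)$ for some $r$-element set $J$. Choose $R\ge m$ with the same property for $2^{11\binom m2}$ colours. Colour each pair $i<k$ in $[R]$ by the function that sends each pair $j<\ell$ in $[m]$ to the type of $(i,k;j,\ell)$. All pairs in some $r$-element set $I$ receive the same function, and this function is constant on $K(J)$ for some $r$-element set $J\subseteq[m]$. The subarray given by $I$ and $J$ is homogeneous.
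\end{proof}

\section{Vertex-minors and arrays}

Call an array \emph{stable} if the set of all its vertices $b_{i,j}$ is stable. In this section we show that a graph with a large stable homogeneous array is $n$-universal. The main step is the following lemma, in which the connected sets may have any size and structure.

\begin{lemma}\label{distinct}
Let $n\ge2$ and $s=\binom n2\binom{2^n}{n}$. Let $W$ be a set of $2^n$ vertices of a graph $G$, and let $A_1,\dots,A_s\subseteq V(G)-W$ be pairwise anti-complete connected sets. Suppose that for each $k\in[s]$, no two vertices of $W$ have the same set of neighbours in $A_k$. Then $G$ is $n$-universal.
\end{lemma}

\begin{proof}
Let $q=\binom n2$. Among any $2^n$ distinct vectors over $\mathbb{F}_2$, some $n$ are linearly independent. So for each $k$ there is an $n$-element set $Y\subseteq W$ such that the $Y\times A_k$ adjacency matrix has rank $n$ over $\mathbb{F}_2$. By the pigeonhole principle, we may assume that the same $Y$ serves for all $k\in[q]$. For each such $k$, the columns $N_Y(v)$ $(v\in A_k)$ of this matrix span the space of all subsets of $Y$.

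For an induced path $P=p_1\dots p_t$ of $G-Y$, listed from a chosen end, define
\[
S(P)=\sum_{i=1}^t N_Y(p_i)\qquad\text{and}\qquad T(P)=\sum_{i=1}^t K(S(p_1\dots p_i)).
\]
Both sets are empty if $P$ is empty. We claim that for each $k\in[q]$, the sets $T(P)$, over all induced paths $P$ of $G[A_k]$, span the space of all subsets of $K(Y)$.

Let $U$ be their span. For every such path $P$ we have $K(S(P))\in U$, since $K(S(P))=T(P)+T(P-p_t)$ when $P$ is non-empty. For $C,D\subseteq Y$, put
\[
\beta(C,D)=K(C+D)+K(C)+K(D).
\]
In terms of characteristic vectors, the coordinate of $K(C)$ at a pair $yz$ is $C_yC_z$, so that of $\beta(C,D)$ is $C_yD_z+C_zD_y$. Hence $\beta$ is bilinear and $\beta(C,C)=\emptyset$.

Any two distinct vertices $u,v\in A_k$ are the ends of an induced path $P$ of $G[A_k]$. With $C=N_Y(u)$, $D=N_Y(v)$ and $M=S(P-u-v)$, we have
\begin{align*}
\beta(C,D)&=\beta(C+M,D)+\beta(M,D)\\
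&=K(C+M+D)+K(C+M)+K(M+D)+K(M)\\
&=K(S(P))+K(S(P-v))+K(S(P-u))+K(S(P-u-v)).
\end{align*}
Thus $\beta(N_Y(u),N_Y(v))\in U$ for all $u,v\in A_k$, the case $u=v$ being trivial. By bilinearity, $\beta(C,D)\in U$ for all $C,D\subseteq Y$. In particular $U$ contains $\beta(\{y\},\{z\})=\{yz\}$ for all distinct $y,z\in Y$, which proves the claim.

The subsets of $K(Y)$ form a space of dimension $q$. By the claim, for $k=1,\dots,q$ in turn we can choose an induced path $P_k$ of $G[A_k]$ with $T(P_k)$ outside the span of $T(P_1),\dots,T(P_{k-1})$. This gives a basis. So for any graph $H$ with vertex set $Y$, there is a set $I\subseteq[q]$ with
\[
H=G[Y]+\sum_{k\in I}T(P_k).
\]
Delete all vertices outside $Y$ and the paths $P_k$ $(k\in I)$, and apply Lemma~\ref{path} to these paths one at a time. As they are pairwise anti-complete, removing $P_k$ adds $T(P_k)$ to the graph on $Y$ and changes no other remaining adjacency. The resulting vertex-minor is $H$.
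\end{proof}

In a homogeneous array, either Lemma~\ref{distinct} applies to the first row, or the vertices of each row are alike enough for Lemma~\ref{cancel}.

\begin{lemma}\label{universal}
Let $n\ge 2$ and $r>\binom n2\binom{2^n}{n}$. Every graph $G$ containing a stable homogeneous $r$-array is $n$-universal.
\end{lemma}

\begin{proof}
Note that $r>2^n>n$ and $r>\binom n2$. If $b_{i,j}$ and $b_{i,\ell}$ have different sets of neighbours in $A_k$ whenever $i<k$ and $j<\ell$, then we apply Lemma~\ref{distinct} to $2^n$ vertices of row~1 and the sets $A_2,A_3,\dots$. So by homogeneity we may assume that
\begin{equation}\label{same}
\text{for all $i<k$, all vertices of row $i$ have the same neighbours in $A_k$.}
\end{equation}

By (A3) and homogeneity, for $i<r$ the neighbours of $b_{i,j}$ in $\{x_1,\dots,x_r\}$ form a set $X_j$ that does not depend on $i$. Moreover, either $X_j=\{x_j\}$ for all $j$, or $X_j=\{x_1,\dots,x_j\}$ for all $j$. Let $Y=\{x_2,\dots,x_{n+1}\}$. For $2\le j<\ell\le n+1$, define a subset of $Y$ by
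\[
S_{j,\ell}=
\begin{cases}
X_j+X_\ell=\{x_j,x_\ell\} & \text{in the first case,}\\
X_{j-1}+X_\ell=\{x_j,x_{j+1},\dots,x_\ell\} & \text{in the second case.}
\end{cases}
\]
In both cases $K(S_{j,\ell})$ contains the pair $x_jx_\ell$, and its other pairs have indices differing by less than $\ell-j$. By induction on $\ell-j$, the span of the $\binom n2$ sets $K(S_{j,\ell})$ contains each $\{x_jx_\ell\}$, and hence every subset of $K(Y)$. So any graph $H$ with vertex set $Y$ can be written as
\[
H=G[Y]+K(D_1)+\dots+K(D_m),
\]
where $m\le\binom n2<r$ and each $D_i$ is one of the sets $S_{j,\ell}$.

For each $i\in[m]$, choose distinct vertices $u_i,v_i$ in row $i$ with $N_Y(u_i)+N_Y(v_i)=D_i$. They are non-adjacent and both have neighbours in the connected set $A_i$. Hence they are the ends of an induced path $P_i$ whose interior is non-empty and lies in $A_i$. Delete all vertices outside $Y$ and $P_1,\dots,P_m$, and let
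\[
Z_i=Y\cup V(P_{i+1})\cup\dots\cup V(P_m).
\]
The interior of $P_i$ is anti-complete to $Z_i$, by (A1), (A2) and the fact that $A_1,\dots,A_r$ are pairwise anti-complete. For $k>i$, the vertices $u_i$ and $v_i$ have the same neighbours in the interior of $P_k$ by~\eqref{same}, and neither is adjacent to an end of $P_k$, as the array is stable. Therefore $N_{Z_i}(u_i)+N_{Z_i}(v_i)=D_i$.

These facts do not depend on the edges within $Y$. We may thus apply Lemma~\ref{cancel} to $P_1,\dots,P_m$ in this order. The $i$th application removes $P_i$, adds $K(D_i)$ to the graph on $Y$, and changes nothing else. We finish with the vertex-minor $H$.
\end{proof}

\section{$\chi$-boundedness}

It remains to observe that a homogeneous array is stable as soon as it is larger than the clique number.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal{G}$ be the class, and choose $n\ge2$ so that no member of $\mathcal{G}$ is $n$-universal. We show by induction on $\omega$ that the members of $\mathcal{G}$ with clique number at most $\omega$ have bounded chromatic number. This is clear for $\omega=1$. Let $\omega\ge2$, and let $\tau\ge1$ be an integer bound for $\omega-1$. Fix an integer $r>\max\{\omega,\binom n2\binom{2^n}{n}\}$, and take $R$ from Lemma~\ref{ramsey}.

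Suppose that $G\in\mathcal{G}$ has $\omega(G)\le\omega$ and $\chi(G)>2^RR^2\tau$. The neighbourhood of any vertex induces a member of $\mathcal{G}$ with clique number at most $\omega-1$, and so has chromatic number at most $\tau$. By Lemmas~\ref{find} and~\ref{ramsey}, $G$ contains a homogeneous $r$-array. By Lemma~\ref{universal}, this array is not stable.

Hence, for some $i<k$ and $j<\ell$, one of the six pairs among $b_{i,j},b_{i,\ell},b_{k,j},b_{k,\ell}$ is adjacent. By homogeneity, the corresponding pair is adjacent for all $i<k$ and $j<\ell$. According to which pair it is, one of row~1, row~$r$, column~1, column~$r$, $\{b_{i,i}:i\in[r]\}$ and $\{b_{i,r+1-i}:i\in[r]\}$ is a clique. It has $r>\omega$ vertices, a contradiction. So $2^RR^2\tau$ is a bound for $\omega$.
\end{proof}

\section{Linear 2-control}

The clique number affected the size of the array only because we needed the array to be stable. When balls of radius~2 have small chromatic number, we can instead keep the columns apart as we choose them.

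\begin{proof}[Proof of Theorem~\ref{control}]
Choose $n\ge2$ so that no member of the class is $n$-universal, let $r=\binom n2\binom{2^n}{n}+1$, and take $R$ from Lemma~\ref{ramsey}. Let $G$ be a member with at least one vertex, and put $\tau=\chi^{(2)}(G)$. We show that $\chi(G)\le2^RR^2\tau$, which suffices as $R$ depends only on $n$.

Suppose not, and construct an $R$-array as in the proof of Lemma~\ref{find}, but choose each $x_j\in C_R$ at distance at least~3 in $G$ from all $x_\ell$ and $b_{i,\ell}$ with $\ell<j$. This is possible because we must avoid at most $(R+1)(R-1)$ balls of radius~2, while $\chi(C_R)>R^2\tau$. The sets $\{x_j,b_{1,j},\dots,b_{R,j}\}$ for $j\in[R]$ are then pairwise anti-complete.

Pass to a homogeneous $r$-array by Lemma~\ref{ramsey}, and delete all vertices outside it. Now distinct columns are anti-complete, and the neighbourhood of $x_j$ is exactly column $j$. By homogeneity and since $r\ge3$, either every column is stable or every column is a clique. In the second case, locally complement at each of $x_1,\dots,x_r$, which removes the edges within the columns and changes nothing else. In either case we have a vertex-minor of $G$ containing a stable homogeneous $r$-array. By Lemma~\ref{universal}, $G$ is $n$-universal, a contradiction.
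\end{proof}

\begin{thebibliography}{99}

\bibitem{CCMPST}
M.~Cautr\`es, N.~Claudet, M.~Mhalla, S.~Perdrix, V.~Savin, and S.~Thomass\'e.
\newblock Vertex-minor universal graphs for generating entangled quantum subsystems.
\newblock In {\em 51st International Colloquium on Automata, Languages, and Programming (ICALP)}, 2024.

\bibitem{CKOW}
H.~Choi, O.~Kwon, S.~Oum, and P.~Wollan.
\newblock Chi-boundedness of graph classes excluding wheel vertex-minors.
\newblock {\em Journal of Combinatorial Theory, Series B}, 135:319--348, 2019.

\bibitem{CSS}
M.~Chudnovsky, A.~Scott, and P.~Seymour.
\newblock Induced subgraphs of graphs with large chromatic number. V. Chandeliers and strings.
\newblock {\em Journal of Combinatorial Theory, Series B}, 150:195--243, 2021.

\bibitem{CSSS}
M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl.
\newblock Induced subgraphs of graphs with large chromatic number. VIII. Long odd holes.
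\newblock {\em Journal of Combinatorial Theory, Series B}, 140:84--97, 2020.

\bibitem{Davies}
J.~Davies.
\newblock Vertex-minor-closed classes are $\chi$-bounded.
\newblock {\em Combinatorica}, 42:1049--1079, 2022. arXiv:2008.05069.

\bibitem{DK}
Z.~Dvo\v{r}\'ak and D.~Kr\'al'.
\newblock Classes of graphs with small rank decompositions are $\chi$-bounded.
\newblock {\em European Journal of Combinatorics}, 33(4):679--683, 2012.

\bibitem{ESS}
P.~Erd\H{o}s, M.~Saks, and V.~S\'os.
\newblock Maximum induced trees in graphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 41(1):61--79, 1986.

\bibitem{Gyarfas}
A.~Gy\'arf\'as.
\newblock On the chromatic number of multiple interval graphs and overlap graphs.
\newblock {\em Discrete Mathematics}, 55(2):161--166, 1985.

\bibitem{HIMW}
R.~Hickingbotham, F.~Illingworth, P.~Micek, and B.~Walczak.
\newblock Asymptotic dimension of graphs excluding an induced or fat minor.
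\newblock Preprint, arXiv:2610.22495.

\bibitem{KKOS}
R.~Kim, O.~Kwon, S.~Oum, and V.~Sivaraman.
\newblock Classes of graphs with no long cycle as a vertex-minor are polynomially $\chi$-bounded.
\newblock {\em Journal of Combinatorial Theory, Series B}, 140:372--386, 2020.

\bibitem{Ramsey}
F.~P.~Ramsey.
\newblock On a problem of formal logic.
\newblock {\em Proceedings of the London Mathematical Society (2)}, 30:264--286, 1930.

\bibitem{Walczak}
B.~Walczak.
\newblock On the coarse Hadwiger conjecture and Scott's conjecture.
\newblock Preprint, arXiv:2612.40211.

\end{thebibliography}

\end{document}
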